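# A one-step proof of small-data blow-up for the Schrödinger equation without gauge invariance

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ikeda and Wakasugi proved that $L^2$-solutions of $i\partial_tu+\Delta u=\lambda|u|^p$, $1<p\le 1+2/n$, blow up in finite time under a sign condition on the data, however small the data are. Earlier proofs reach the endpoint $p=1+2/n$ in two stages: a test-function estimate, followed by a vanishing-tail argument or a differential inequality. We remove the second stage. One explicit test function and one pointwise inequality eliminate the solution from the estimate. This proves the full theorem for all exponents and signs at once, and gives the known exponential lifespan bound.

## 1. The theorem

Let $n\ge1$, $1<p\le1+2/n$, $\lambda=\lambda_1+i\lambda_2\in\mathbb C\setminus\{0\}$ and $f=f_1+if_2\in L^2(\mathbb R^n)$, with $\lambda_j$ and $f_j$ real. Put $U(t)=e^{it\Delta}$ and $r=\frac{4(p+1)}{n(p-1)}$. An *$L^2$-solution* on $[0,T]$ of

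$$i\partial_tu+\Delta u=\lambda|u|^p,\qquad u(0)=f,$$

is a function $u\in C([0,T];L^2)\cap L^r(0,T;L^{p+1})$ satisfying

$$u(t)=U(t)f-i\lambda\int_0^tU(t-s)|u(s)|^p\,ds. \tag{1}$$

The only result about this equation that we quote is the standard local existence theorem, which is already needed to state the problem.

**Local existence** (Tsutsumi [15]; see also [2, §4.6]). *For every $M>0$ there is $\tau(M)>0$ such that (1) has a unique $L^2$-solution on $[0,\tau(M)]$ whenever $\|f\|_{L^2}\le M$.*

Let $u$ be the maximal solution and $T_m\in(0,\infty]$ its existence time.

**Theorem** (Ikeda–Wakasugi [8, Theorem 2.2]). *Suppose that*

$$f_1\in L^1,\quad \lambda_2\int f_1\,dx>0,\qquad\text{or}\qquad f_2\in L^1,\quad \lambda_1\int f_2\,dx<0. \tag{2}$$

*Then $T_m<\infty$, and $\|u(t)\|_{L^2}\to\infty$ as $t\uparrow T_m$.*

## 2. Earlier proofs and what is new

### Earlier proofs

- **Ikeda and Wakasugi [8]** first derive a weak formulation by approximation, Strichartz estimates and an $H^2$ regularity argument. Following Zhang [16], they use rescaled cutoffs to show that a global solution lies in $L^p((0,\infty)\times\mathbb R^n)$. They then return to the cutoff estimate and use the vanishing of the tails of $\iint|u|^p$ to conclude that $u=0$.
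- **Ikeda [6, Appendix]** gives another proof with different test functions and the same two stages.
- **Fujiwara and Ozawa [4]** obtain lifespan bounds for $p<1+2/n$ by an ODE argument.
- **Ikeda and Sobajima [7]** give a short argument that includes the endpoint, in a general framework of $H^1$ weak solutions. They integrate the localized tails of $\iint|u|^p$ over the scale of the cutoff, and derive and solve a differential inequality for the resulting function. For data of size $\delta$ and $p=1+2/n$, they obtain the lifespan bound $\exp(C\delta^{-(p-1)})$. Their device remains in use for critical problems in 2026 [3, 14].

The arguments of [8] and [7] are the simplest I know that cover the whole range of $p$. Both need a second stage for the same reason. With $q=p/(p-1)$, testing against $\psi\ge0$ bounds the data term by a multiple of

$$\iint|\partial_t\psi+i\Delta\psi|^q\,\psi^{1-q}\,dx\,dt. \tag{3}$$

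At $p=1+2/n$ this quantity is invariant under $\psi\mapsto\psi(t/R^2,x/R)$. Rescaling a fixed cutoff therefore cannot make it small.

### What is new

We use instead the function

$$\psi_T(t,x)=\left(1-\frac{\log(1+t+|x|^2)}{\log(1+T)}\right)_+^{4q}, \tag{4}$$

for which (3) tends to zero as $T\to\infty$, even at the endpoint. It gives the following inequality, in which $u$ does not appear.

**Proposition.** *Let $f\in L^2$, and let $\omega\in\mathbb C$ satisfy $\operatorname{Im}(\omega\lambda)=1$. If $2\le T<T_m$, then*

$$\int_{\mathbb R^n}\operatorname{Re}(\omega f)\,\psi_T(0,x)\,dx\le\frac{C_{n,p}\,|\omega|^q}{(\log(1+T))^{1/(p-1)}}. \tag{5}$$

The Theorem follows by letting $T\to\infty$. The proof needs no bound on $\iint|u|^p$, no splitting into regions, no tail argument and no differential inequality. The regularization argument of [8] is replaced by the product rule.

The contribution is this proof. The Theorem and the lifespan bound are not new.

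### Credit for the ingredients

Eliminating the solution by Young's inequality is the nonlinear capacity method of Baras–Pierre [1] and Mitidieri–Pohozaev [11]. Logarithmic cutoffs are the classical way to show that a scale-invariant capacity vanishes. Related test functions have been used for inequalities on manifolds [5, 10] and for Schrödinger equations with a forcing term [13]. A superposition of backward heat kernels over scales is used in [9]. High powers of cutoffs in the variable $1+t+|x|^2$ appear in [7]. Step 1 below is a standard semigroup computation (compare [12, Chapter 4]). I am not aware of an earlier one-step proof of the Theorem.

## 3. The proof

### Proof of the Proposition

Fix $2\le T<T_m$ and write

$$\varepsilon=\frac1{\log(1+T)},\qquad \rho=1+t+|x|^2,\qquad h=(1-\varepsilon\log\rho)_+,\qquad k=4q.$$

Then $\psi:=\psi_T=h^k$, and $0\le h\le1$, $0<\varepsilon<1$. Since $k>4$, the function $\psi$ is $C^4$ on $[0,T]\times\mathbb R^n$. It vanishes for $t+|x|^2\ge T$. Hence $\psi\in C^1([0,T];H^3)$ and $\psi(T)=0$.

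**Step 1: test the equation.** Sobolev's embedding $H^1\subset L^{p+1}$ gives $L^{(p+1)/p}\subset H^{-1}$. Since $r>p$, it follows that $|u|^p\in L^1(0,T;H^{-1})$.

By (1), $a(t)=U(-t)u(t)$ is therefore absolutely continuous in $H^{-1}$. Also $b(t)=U(t)\psi(t)$ is $C^1$ in $H^1$, and

$$a'=-i\lambda U(-t)|u|^p,\qquad b'=U(t)(\partial_t\psi+i\Delta\psi).$$

The bilinear pairing $\langle v,w\rangle=\int vw\,dx$ of $H^{-1}$ with $H^1$ satisfies $\langle U(-t)v,U(t)w\rangle=\langle v,w\rangle$ by Plancherel's theorem. Integrating $\langle a,b\rangle'=\langle a',b\rangle+\langle a,b'\rangle$ over $[0,T]$ gives

$$\int f\psi(0)\,dx=\int_0^T\!\!\int\Big(i\lambda|u|^p\psi-u\,(\partial_t\psi+i\Delta\psi)\Big)\,dx\,dt. \tag{6}$$

**Step 2: differentiate $\psi$.** From $\partial_t\psi=-k\varepsilon h^{k-1}/\rho$ and $\nabla\psi=-2k\varepsilon h^{k-1}x/\rho$ we get

$$\partial_t\psi+i\Delta\psi=\frac{k\varepsilon h^{k-2}}{\rho}\left[-(1+2in)h+\frac{4i|x|^2}{\rho}\big(h+(k-1)\varepsilon\big)\right].$$

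The bracket has modulus at most $1+2n+4k$. Since $k/p=k-4$, we have $h^{k-2}\le\psi^{1/p}$. Thus, with $K=k(1+2n+4k)$,

$$|\partial_t\psi+i\Delta\psi|\le\frac{K\varepsilon}{\rho}\,\psi^{1/p}. \tag{7}$$

**Step 3: eliminate $u$.** For $A,z\ge0$ we have $Az-z^p\le A^q$. Indeed, the left side is nonpositive unless $z\le A^{q-1}$, and in that case $Az\le A^q$.

Multiply (6) by $\omega$ and take real parts, noting that $\operatorname{Re}(i\lambda\omega)=-1$. Put $z=|u|\psi^{1/p}$ and $A=K|\omega|\varepsilon/\rho$. Then (7) gives

$$\int\operatorname{Re}(\omega f)\,\psi(0)\,dx\le\int_0^T\!\!\int(Az-z^p)\,dx\,dt\le(K|\omega|\varepsilon)^q\int_0^T\!\!\int\rho^{-q}\,dx\,dt.$$

The hypothesis $p\le1+2/n$ says exactly that $q\ge1+n/2$. Since $\rho\ge1$, the substitution $x=\sqrt{1+t}\,y$ yields

$$\int_0^T\!\!\int\rho^{-q}\,dx\,dt\le\int_0^T\!\!\int\rho^{-1-n/2}\,dx\,dt=c_n\int_0^T\frac{dt}{1+t}=\frac{c_n}{\varepsilon},$$

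where $c_n=\int(1+|y|^2)^{-1-n/2}\,dy<\infty$. As $q-1=1/(p-1)$, this proves (5) with $C_{n,p}=c_nK^q$. ∎

### Proof of the Theorem

Take $\omega=1/\lambda_2$ under the first alternative in (2), and $\omega=i/\lambda_1$ under the second. Then $\operatorname{Im}(\omega\lambda)=1$, and $g=\operatorname{Re}(\omega f)$ equals $f_1/\lambda_2$ or $-f_2/\lambda_1$, respectively. So $g\in L^1$ and $\int g>0$.

As $T\to\infty$, we have $0\le\psi_T(0,x)\le1$ and $\psi_T(0,x)\to1$. By dominated convergence the left side of (5) tends to $\int g>0$, while the right side tends to $0$. So (5) fails for large $T$, and $T_m<\infty$.

Finally, if $\|u(t)\|_{L^2}\le M$ for some $t<T_m$, local existence continues $u$ up to time $t+\tau(M)$. Hence $\|u(t)\|_{L^2}>M$ for every $t\in[0,T_m)$ with $t>T_m-\tau(M)$. Since $M$ is arbitrary, $\|u(t)\|_{L^2}\to\infty$ as $t\uparrow T_m$. ∎

## 4. By-products

The proof of the Theorem is complete. The same inequality also gives the following.

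**Other phases.** Condition (2) can be replaced by the weaker assumption that, for some $\omega\in\mathbb C$,

$$\operatorname{Im}(\omega\lambda)=1,\qquad g=\operatorname{Re}(\omega f)\in L^1,\qquad m:=\int g\,dx>0.$$

This is all the proof used.

**Lifespan.** Under this assumption, choose $T_0\ge2$ such that $\int g\,\psi_T(0)\,dx\ge m/2$ for all $T\ge T_0$. Applying (5) to the data $\delta f$, with $\delta>0$, gives

$$T_m(\delta f)\le\max\left\{T_0,\ \exp\left[\left(\frac{2C_{n,p}|\omega|^q}{m\,\delta}\right)^{p-1}\right]\right\}.$$

At $p=1+2/n$ this is the bound of Ikeda and Sobajima, here for $L^2$-solutions. For $p<1+2/n$, better bounds of polynomial type are known [4, 7].

**Weak solutions.** Steps 2 and 3 use only the identity (6) for a compactly supported $C^2$ test function. That identity is the definition of a weak solution $u\in L^p_{\mathrm{loc}}$ in [8]. So these two steps also show that there is no global weak solution when $f\in L^1_{\mathrm{loc}}$ satisfies (2).

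## References

1. P. Baras and M. Pierre, *Critère d'existence de solutions positives pour des équations semi-linéaires non monotones*, Ann. Inst. H. Poincaré Anal. Non Linéaire 2 (1985).
2. T. Cazenave, *Semilinear Schrödinger Equations*, Courant Lecture Notes in Mathematics 10, Amer. Math. Soc., 2003.
3. A. Z. Fino and M. Majdoub, *The Fujita equation with time-integrable forcing: effective mass, mass annihilation and sharp lifespan*, arXiv:2611.24224.
4. K. Fujiwara and T. Ozawa, *Finite time blowup of solutions to the nonlinear Schrödinger equation without gauge invariance*, J. Math. Phys. 57 (2016), 082103.
5. A. Grigor'yan and Y. Sun, *On nonnegative solutions of the inequality $\Delta u+u^\sigma\le0$ on Riemannian manifolds*, Comm. Pure Appl. Math. 67 (2014).
6. M. Ikeda, *Lifespan of solutions for the nonlinear Schrödinger equation without gauge invariance*, arXiv:1211.6928.
7. M. Ikeda and M. Sobajima, *Sharp upper bound for lifespan of solutions to some critical semilinear parabolic, dispersive and hyperbolic equations via a test function method*, Nonlinear Anal. 182 (2019); preprint version arXiv:1710.06780.
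8. M. Ikeda and Y. Wakasugi, *Small data blow-up of $L^2$-solution for the nonlinear Schrödinger equation without gauge invariance*, Differential Integral Equations 26 (2013); arXiv:1111.0178.
9. M. Majdoub and B. T. Torebek, *Sharp lifespan estimates and Fujita phenomena for fractional Hardy–Hénon type parabolic equations*, arXiv:2606.26555.
10. P. Mastrolia, D. D. Monticelli and F. Punzo, *Nonexistence of solutions to parabolic differential inequalities with a potential on Riemannian manifolds*, arXiv:1502.07593.
11. E. Mitidieri and S. I. Pohozaev, *A priori estimates and blow-up of solutions to nonlinear partial differential equations and inequalities*, Proc. Steklov Inst. Math. 234 (2001).
12. A. Pazy, *Semigroups of Linear Operators and Applications to Partial Differential Equations*, Springer, 1983.
13. B. T. Torebek, *Blow-up results for the semilinear Schrödinger equations with forcing and gradient terms: the critical cases*, arXiv:2412.08963.
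14. B. T. Torebek, *New sharp lifespan estimates for a semilinear heat equation with zero-mass sign-changing initial data*, arXiv:2609.17318.
15. Y. Tsutsumi, *$L^2$-solutions for nonlinear Schrödinger equations and nonlinear groups*, Funkcial. Ekvac. 30 (1987).
16. Q. S. Zhang, *A blow-up result for a nonlinear wave equation with damping: the critical case*, C. R. Acad. Sci. Paris Sér. I Math. 333 (2001).
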